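\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}
\title{Optimal synchronisation schemes for two dimensional discrete systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the smallest transverse Lyapunov exponent that a difference coupling
of identical chaotic maps can guarantee over a prescribed set of coupling
strengths or Laplacian eigenvalues. It is an explicit function of the Lyapunov
spectrum of one map, and it is approached by polynomial couplings with no
memory, delay or clock. For a two dimensional map with exponents
$\lambda_1>0\ge\lambda_2$, a whole window $[\alpha,\beta]$ of coupling
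strengths can be made stable if and only if
$\beta/\alpha<\coth^2(\lambda_1/2)$. This is the square of the limit for the
usual coupled map lattice. For the Gumowski-Mira map and its modified form, one
scalar signal added to one equation is enough. Formulae are also obtained for
maps of any dimension and for directed networks.
\end{abstract}

\section{Introduction}\label{sec1}

Coupling can bring identical chaotic systems onto a common orbit \cite{PC90}.
For maps this normally happens only in a bounded window $[\alpha,\beta]$ of the
coupling strength. In a network the window must contain all the non-zero
eigenvalues of the scaled Laplacian \cite{PC98}. The ratio $\beta/\alpha$ thus
measures both the tolerance of a scheme to mistuning and the class of networks
on which it works. Inside the window, the transverse Lyapunov exponent sets the
time needed to recover from a small perturbation.

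Ambika and Ambika \cite{AA} compared three schemes numerically for pairs of
Gumowski-Mira (GM) and modified Gumowski-Mira (MGM) maps, ranking them by
parameter range, synchronisation time and basin. They found synchronised chaos
for the MGM map, but only periodic synchronised states for the GM map. Rings of
GM maps have recently been studied numerically in \cite{FG}. It is also known
that an exactly tuned pair of maps can synchronise in finite time \cite{DGT},
and that dependence of the coupling on the state can help \cite{JP,Sch}. These
works do not determine how good the best scheme is.

The standard analytical limit concerns the coupled map lattice, in which each
site transmits the full image of its state. That scheme requires
$\beta/\alpha<\coth(\lambda_1/2)$, where $\lambda_1$ is the largest Lyapunov
exponent \cite{JJ,GR}. More is known for linear systems. For single input agents
with a constant gain the same limit holds with the entropy in place of
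$\lambda_1$ \cite{YX}, and a dynamic filter squares it \cite{GML}. Chebyshev
sequences of gains give the best worst-case rate for linear averaging
\cite{YCZ}, and random gains with the arcsine law play the same role in gradient
descent \cite{AP}. For nonlinear systems, the positive Lyapunov exponents are
known to limit mean square stabilisation over random channels \cite{VE}.

In this paper we optimise over all instantaneous couplings that vanish on the
synchronised state. We obtain the exact optimal exponent in terms of the number
of signals used. The squared limit turns out to be available for chaotic maps
without any filter or external schedule, because the orbit itself can supply the
sequence of gains, and no scheme of this kind goes beyond it. On directed
networks a contracting direction can also act as a memory, so that two
dimensional maps can be synchronised where one dimensional maps cannot. Besides
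the Chebyshev idea, the proofs borrow the subharmonicity of Lyapunov exponents
\cite{He,CS}, the modification of a cocycle along towers \cite{Bo}, and
Alberti's approximation of vector fields by gradients \cite{Al}.

In \S\;\ref{sec2} we define the schemes, and state and prove the general
results. They are applied to the GM map in \S\;\ref{sec3} and to the MGM map in
\S\;\ref{sec4}. Their scope is discussed in \S\;\ref{sec5}.

\section{Coupling schemes for maps in two and more dimensions}\label{sec2}

\subsection{Stability and the optimal exponent}

Let $F:\R^d\to\R^d$ be a $C^1$ map with Jacobian $A=DF$. The motion to be
synchronised is described by an ergodic invariant probability measure $\nu$ of
compact support. We assume throughout that $\nu$ has no atoms, that is, it is
not a periodic orbit, and that $\ln|\det A|$ is integrable. The Lyapunov
exponents $\lambda_1\ge\dots\ge\lambda_d$ are then finite. We write
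$S_k=\lambda_1+\dots+\lambda_k$ and $x_k=F^k(x)$. All integrals are taken with
respect to $\nu$.

The coupled system is
\begin{equation}\label{net}
x^i_{n+1}=F(x^i_n)+\epsilon\sum_j J_{ij}\,I(x^i_n,x^j_n),\qquad I(x,x)=0,
\end{equation}
where $J_{ij}\ge0$ are the link weights and the \emph{scheme} $I$ is any $C^1$
function with values in $\R^d$. Put $C(x)=\partial_yI(x,y)|_{y=x}$. The scheme
has \emph{rank $r$}, $1\le r\le d$, if $C(x)$ has rank at most $r$ everywhere.
A \emph{polynomial scheme} of rank $r$ has the form
\begin{equation}\label{poly}
I(x,y)=B(x)\,[h(y)-h(x)],
\end{equation}
where $h:\R^d\to\R^r$ and the $d\times r$ matrix $B$ are polynomials. Each site
then transmits $r$ scalar signals, and $C=B\,Dh$.

The linear difference coupling CS2 of \cite{AA} is the case $B=e_1$, $h=X$. The
other two schemes of \cite{AA} do not vanish on the synchronised state. They
change the map that governs the common orbit, whereas we keep that map fixed.

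Let $L$ be the Laplacian of the network, and suppose that its zero eigenvalue is
simple. Linearising (\ref{net}) and triangularising $L$ gives the transverse
modes $v_{n+1}=(A-zC)(x_n)v_n$, where $z$ runs over the non-zero eigenvalues of
$\epsilon L$. For a mutually coupled pair, $z=2\epsilon$. The largest transverse
exponent of a mode is
\begin{equation}\label{msf}
\Lambda_C(z)=\inf_{t\ge1}\frac1t\int\ln\|M_t(x,z)\|,\qquad
M_t=(A-zC)(x_{t-1})\cdots(A-zC)(x_0).
\end{equation}
It equals $\lim t^{-1}\ln\|M_t\|$ almost everywhere. As in \cite{PC98,AA}, we
call a mode \emph{stable} if this exponent is negative.

Let $K\subset\mathbb C\setminus\{0\}$ be a non-empty compact set, symmetric
under conjugation, containing the values of $z$ that the scheme must handle. We
wish to find
\[
\Gamma_r(K)=\inf_{\text{schemes of rank }r}\ \max_{z\in K}\Lambda_C(z).
\]
The maximum exists because $\Lambda_C$ is upper semicontinuous. Define
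\begin{equation}\label{green}
g=\sup\Big\{-\frac1m\ln\max_{z\in K}\prod_{k=1}^m|1-c_kz|\ :\ m\ge1,\
c_k\in\mathbb C\Big\},
\end{equation}
and define $g_R$ in the same way with real $c_k$. Then
$0\le g_R\le g\le\infty$. The number $g$ is the value at $0$ of the extremal
(Green) function of $K$. If $K$ is real, as for undirected networks, then
$g=g_R>0$. Indeed $|1-z\operatorname{Re}c|\le|1-zc|$ for real $z$, and
$|1-c^2z^2|<1$ on $K$ for small real $c\ne0$. For $0<\alpha<\beta$, Chebyshev's
extremal property gives
\begin{equation}\label{interval}
g=\ln\frac{\sqrt\beta+\sqrt\alpha}{\sqrt\beta-\sqrt\alpha}
\qquad\text{when } K=[\alpha,\beta].
\end{equation}

\begin{theorem}\label{T1}
(i) If $K$ is real, or if $r$ is even, then
\begin{equation}\label{main}
\Gamma_r(K)=\max_{1\le k\le d}\frac{S_k-\min(k,r)\,g}{k}.
\end{equation}
(ii) For every $K$,
\begin{equation}\label{main1}
\Gamma_1(K)=\max\Big\{\max_{1\le k<d}\frac{S_k-g}{k},\ \frac{S_d-g_R}{d}\Big\}.
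\end{equation}
In both cases the infimum over polynomial schemes has the same value.
\end{theorem}

For $d=2$ this covers every rank and every $K$. On undirected networks we may
also prescribe the equation in which the coupling acts.

\begin{theorem}\label{T2}
Let $d=2$, let $K$ be real, and let $\ln|A_{21}|$ be integrable. Then
\begin{equation}\label{main2}
\Gamma_1(K)=\max\Big\{\lambda_1-g,\ \frac{\lambda_1+\lambda_2-g}{2}\Big\}
\end{equation}
is also the infimum over the schemes $I(x,y)=[h(y)-h(x)]\,e_1$ with $h$ a scalar
polynomial.
\end{theorem}

\begin{corollary}\label{C1}
Let $\lambda_1>0$ and let $H$ be the sum of the positive exponents. A scheme of
rank $r$ that is stable for all $z\in[\alpha,\beta]$ exists if and only if
\begin{equation}\label{window}
\beta/\alpha<\coth^2\big(\tfrac12\max\{\lambda_1,H/r\}\big).
\end{equation}
\end{corollary}

This follows from (\ref{interval}), since (\ref{main}) is negative exactly when
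$\lambda_1<g$ and $H<rg$. For comparison, the lattice scheme $I=F(y)-F(x)$ has
$\Lambda_C(z)=\lambda_1+\ln|1-z|$. If $H=\lambda_1=\ln2$, its limiting ratio is
$3$ and it uses $d$ signals. The optimal limiting ratio is $9$, with one signal.

\begin{corollary}\label{C2}
If $S_d<0$, then for any $\epsilon>0$ and any directed network whose Laplacian
has a simple zero eigenvalue, some polynomial scheme of rank one makes all
transverse modes stable. If $d=1$ and $\lambda_1\ge-\ln\cos(\pi/N)$, no scheme
(\ref{net}) does so on the directed ring of $N\ge3$ maps.
\end{corollary}

Here $K$ is finite, so $g=\infty$ and (\ref{main1}) equals $(S_d-g_R)/d$. The
ring has the mode $z=\epsilon(1-e^{2\pi i/N})$, for which
$|1-cz|\ge\cos(\pi/N)$ for all real $c$. Hence $g_R\le-\ln\cos(\pi/N)$.

\subsection{A limit for all schemes}

For a measurable matrix function $U$ write $[U]=\int\ln(1+\|U\|)$. This quantity
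is subadditive. Formula (\ref{msf}) makes sense for any measurable $C$ with
$[C]<\infty$. The next lemma uses only the boundedness of $A$.

\begin{lemma}\label{L1}
If $\max_K\Lambda_C<\gamma$ and $[C_j-C]\to0$, then
$\max_K\Lambda_{C_j}<\gamma$ for large $j$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $\Lambda_{C_j}(z_j)\ge\gamma$ with
$z_j\to z\in K$ and $\sum_j[C_j-C]<\infty$. Then $C_j\to C$ almost everywhere,
and the functions $\ln(1+\|C_j\|)$ have a common integrable majorant. Choose $t$
with $\int\ln\|M_t(x,z)\|<t\gamma$. Fatou's lemma, applied to the products of
length $t$, gives $\limsup\Lambda_{C_j}(z_j)<\gamma$. This is a contradiction.
\end{proof}

We now prove the lower bounds in Theorem \ref{T1}. We use the
Siciak--Zaharjuta theorem \cite[Theorem 5.1.7]{Kl} in the following form. If
$g<\infty$, and $u$ is subharmonic on $\mathbb C$ with
$u(z)\le\ln(1+|z|)+\text{const}$, then $u(0)\le\max_Ku+g$.

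Fix a scheme of rank $r$, and put
$u_t(z)=t^{-1}\int\ln\|\wedge^kM_t(x,z)\|$. These functions are subharmonic, as
$M_t$ is polynomial in $z$. Along $t=2^j$ they decrease to a function $u$ with
$u(0)=S_k>-\infty$. Thus $u$ is subharmonic, and $u\le k\Lambda_C$. Each
$k\times k$ minor of $A-zC$ has degree at most $\min(k,r)$ in $z$, and its
coefficients are bounded on the support of $\nu$. Therefore
$u\le u_1\le\min(k,r)\ln(1+|z|)+\text{const}$, and
\[
\max_K\Lambda_C\ge\frac{S_k-\min(k,r)\,g}{k}.
\]
This is trivially true also when $g=\infty$.

If $r=1$, then $\det(A-zC)=(1-zc)\det A$, where
$c=\operatorname{tr}(A^{-1}C)$ is real and $[c]<\infty$. Hence
$d\,\Lambda_C(z)\ge S_d+\int\ln|1-zc|$. If $c$ takes finitely many values, each
on a set of rational measure, the maximum of this integral over $K$ is at least
$-g_R$ by definition. Such functions are dense for $[\,\cdot\,]$, since $\nu$
has no atoms. Lemma \ref{L1}, for the $1\times1$ matrices $1-zc$, extends the
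inequality to every $c$. This gives the last term in (\ref{main1}).

\subsection{From sequences of gains to polynomial schemes}

We first show that it costs nothing to require the form (\ref{poly}).

\begin{lemma}\label{L2}
Let $C$ be real and measurable, of rank at most $r$, with $[C]<\infty$ and
$\max_K\Lambda_C<\gamma$. Then some polynomial scheme of rank $r$ satisfies the
same inequality. If $r=1$ and the range of $C$ lies in $\R e_1$, we may take
$B=e_1$.
\end{lemma}

\begin{proof}
Write $C=BU$, where $B$ is measurable with $r$ orthonormal columns and
$U=B^TC$. We claim that $[Dh-U]$ can be made arbitrarily small with $h$
polynomial. By truncation and $L^1$ approximation we may assume that $U$ is
continuous with compact support.

Fix a small $\kappa>0$. Take a grid of cubes whose side $l$ is so small that $U$
varies by less than $\kappa$ on each cube. Averaging over translations of the
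grid, we can arrange that the points within $\kappa l$ of a face form a layer of
$\nu$-measure at most $2d\kappa$. On the cube with centre $y$ put
$h(x)=\chi(x)U(y)(x-y)$. Here $\chi$ is a smooth cut-off that vanishes near the
faces, equals one outside the layer, and has gradient $O(1/(\kappa l))$. Then
$\|Dh-U\|$ is at most $\kappa$ outside the layer and is $O(1/\kappa)$ inside it.
So $[Dh-U]=O(\kappa\ln(1/\kappa))$. Approximating $h$ by polynomials in the
$C^1$ norm, on a cube containing the support of $\nu$, proves the claim.

With $h$ fixed, approximate $B$ in $L^1$ by polynomials, unless $B=e_1$ already.
Now apply Lemma \ref{L1}.
\end{proof}

Next we let the orbit act as its own clock. The map need not be invertible, so
the gain at each step must depend only on the current point, which determines
the future but not the past.

\begin{lemma}\label{L3}
Let $C_0,\dots,C_{n-1}$ be measurable with $[C_k]<\infty$. Let $T(x)$ be a
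measurable matrix with $T$ and $T^{-1}$ bounded, and put
\[
\psi(x)=\ln\max_{z\in K}\big\|T(x_n)^{-1}(A-zC_{n-1})(x_{n-1})\cdots
(A-zC_0)(x_0)\,T(x)\big\|.
\]
If $\int\psi<n\gamma$, there is a measurable choice
$C(x)\in\{C_0(x),\dots,C_{n-1}(x)\}$ with $\max_K\Lambda_C<\gamma$.
\end{lemma}

\begin{proof}
Replace $\psi$ by its maximum with a large negative constant, so that it is
integrable and still satisfies $\int\psi<n\gamma$. The function
\[
\phi(x)=\max_k\max_{z\in K}\ln^+\|T(x_1)^{-1}(A-zC_k)(x)T(x)\|
\]
is also integrable. Take a set $\Omega$ of small positive measure, and let
$\tau(x)$ be the least $t\ge0$ with $x_t\in\Omega$. It is finite almost
everywhere by ergodicity, and it falls by one at each step until it reaches
zero. The sets $\Omega_i=\{\tau\ge n,\ \tau\equiv i\pmod n\}$, $0\le i<n$,
partition $\{\tau\ge n\}$. Choose $i$ with
$\int_{\Omega_i}\psi\le n^{-1}\int_{\tau\ge n}\psi$. Set $C(x)=C_k(x)$ where
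$\tau(x)\equiv i-k\pmod n$.

Each visit to $\Omega_i$ starts a block of $n$ steps in which
$C_0,\dots,C_{n-1}$ are used in order. These blocks are disjoint. They contain
every time $t\ge n$ that is more than $n$ steps from all visits to $\Omega$.
Estimate each block by $\psi$ and each remaining step by $\phi$. Birkhoff's
theorem gives, for all $z\in K$,
\[
\Lambda_C(z)\le\frac1n\int_{\tau\ge n}\psi+\int_{\tau\le2n}\phi\circ F^n .
\]
Since $\nu(\tau\le2n)\le(2n+1)\nu(\Omega)$, the right side tends to
$n^{-1}\int\psi$ as $\nu(\Omega)\to0$.
\end{proof}

We now separate the coupling from the free motion. By the multiplicative ergodic
theorem \cite{Ru}, there is a measurable filtration
$\R^d=V_1(x)\supset V_2(x)\supset\cdots$ with $A(x)V_j(x)=V_j(x_1)$, such that
vectors in $V_j\setminus V_{j+1}$ grow at the $j$th distinct exponent. Choose a
measurable orthogonal matrix $Q(x)$ whose columns list bases of
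$V_1\ominus V_2$, $V_2\ominus V_3$, and so on. Let $j(i)$ be the group to which
column $i$ belongs. For a block length $n$ and $0<\delta<1$ put
\[
T=Q\diag(\delta^{-j(i)}),\qquad
R_k=T(x_n)^{-1}A(x_{n-1})\cdots A(x_k),\qquad W=\diag(e^{n\lambda_i}),
\]
with $R_n=T(x_n)^{-1}$. Note that $R_k$ and $R_{k+1}$ are functions of $x_k$.
For real matrices $N_0,\dots,N_{n-1}$ of rank at most $r$, we write
\begin{equation}\label{P}
P(z)=(\Id-zN_{n-1})\cdots(\Id-zN_0).
\end{equation}

\begin{lemma}\label{L4}
Let $s\in\R^d$. Suppose that for every $\eta>0$ there are arbitrarily large $n$,
and matrices $N_k$ depending on $x_k$ and $\delta$ with $[N_k]<\infty$, such
that the following holds. The product $P$ is bounded uniformly in $x$, $\delta$
and $z\in K$. For almost every $x$ it tends to $WP'W^{-1}$ uniformly on $K$ as
$\delta\to0$, where
\begin{equation}\label{rows}
|P'_{il}(z)|\le e^{n(\eta-s_i)}\qquad(z\in K,\ 1\le i,l\le d).
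\end{equation}
Then for each $\gamma>\max_i(\lambda_i-s_i)$ some polynomial scheme of rank $r$
has $\max_K\Lambda_C<\gamma$. If $r=1$ and the range of each $N_k$ lies in
$\R R_{k+1}e_1$, we may take $B=e_1$.
\end{lemma}

\begin{proof}
Put $C_k=R_{k+1}^{-1}N_kR_k$, a function of $x_k$. It satisfies $[C_k]<\infty$,
because $\|A^{-1}\|\le\|A\|^{d-1}/|\det A|$. We have
$(A-zC_k)(x_k)=R_{k+1}^{-1}(\Id-zN_k)R_k$. The matrix in Lemma \ref{L3}
therefore telescopes to $P(z)\Phi_\delta$, where $\Phi_\delta=R_0T(x)$.

The $(i,l)$ entry of $\Phi_\delta$ vanishes if $j(i)<j(l)$. Otherwise it is
$\delta^{j(i)-j(l)}$ times a bounded function independent of $\delta$. So
$\Phi_\delta$ converges boundedly to a block diagonal matrix $\Phi_0$. The $l$th
column of $Q(x)$ grows at the rate $\lambda_l$. Hence the entries of
$W^{-1}\Phi_0$ have modulus at most $e^{n\omega_n(x)}$, where the
$\omega_n\ge0$ are uniformly bounded and tend to zero almost everywhere. Since
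$P\Phi_\delta\to WP'\,W^{-1}\Phi_0$, Fatou's lemma gives
\[
\limsup_{\delta\to0}\frac1n\int\psi\le
\max_i(\lambda_i-s_i)+\eta+\int\omega_n+\frac{2\ln d}{n}.
\]
Choose $\eta$ small, then $n$ large, then $\delta$ small, and apply Lemmas
\ref{L3} and \ref{L2}.
\end{proof}

\subsection{Schemes that approach the limit}

Fix finite numbers $0\le G_R\le G$ with $G\le g$ and $G_R\le g_R$, taking
$G=G_R$ if $K$ is real. It suffices to prove the upper bounds with these numbers
in place of $g$ and $g_R$.

Given $\eta>0$, repeat a nearly optimal finite sequence in (\ref{green})
periodically. We obtain numbers $c_0,c_1,\dots$, non-zero after a small
perturbation, such that
\begin{equation}\label{seq}
p_m(z)=\prod_{k<m}(1-c_kz)\quad\text{satisfies}\quad
\max_K|p_m|\le\text{const}\cdot e^{m(\eta-G)}\quad(m\ge0).
\end{equation}
Since $K$ is symmetric, we can arrange that $c_{2k+1}=\bar c_{2k}$. We call this
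the complex sequence. There is likewise a real sequence satisfying (\ref{seq})
with $G_R$. As $\eta$ is arbitrary, constants and powers of $n$ will be absorbed
in $e^{n\eta}$.

Call $s\in\R^d$ \emph{attainable} if, for every $\eta>0$ and all large $n$, some
product $P'$ of the form (\ref{P}) with constant $N_k$ satisfies (\ref{rows}).
Conjugation by $W$ preserves the form (\ref{P}), so Lemma \ref{L4} applies to
every attainable vector.

Lowering a coordinate preserves attainability. So does taking convex
combinations. Indeed, let $P'$ and $P''$, of lengths $n'$ and $n''$, correspond
to $s'$ and $s''$, and put $D=\diag(e^{-n's'_i})$. Then $DP''D^{-1}P'$ has
length $n'+n''$, and the entries of its $i$th row are bounded by
$d\,e^{(n'+n'')\eta-n's'_i-n''s''_i}$.

Let $1_{\mathcal J}$ be the indicator vector of a set $\mathcal J$ of $r$
coordinates. The following vectors are attainable.

\medskip\noindent
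(a) \emph{The vector $G_R1_{\mathcal J}$.} Use the real sequence, and let $N_k$
be $c_k$ times the projection on these coordinates.

\medskip\noindent
(b) \emph{The vector $G1_{\mathcal J}$, if $r$ is even.} Split $\mathcal J$ into
pairs and identify each coordinate plane with $\mathbb C$. Using the complex
sequence, let $N_k$ be the real matrix of multiplication by $c_k$ in each plane,
and zero elsewhere. In each plane,
\[
(\Id-zN_{2k+1})(\Id-zN_{2k})=(1-c_{2k}z)(1-\bar c_{2k}z)\,\Id .
\]

\medskip\noindent
(c) \emph{The vector $Ge_i-(G-G_R)e_j$, for $i\ne j$.} Let
$p=p_{2\lfloor(n-1)/2\rfloor}$ come from the complex sequence, so that it has
real coefficients. Now take $c_0,\dots,c_{n-3}$ from the real sequence, and put
$q_k=\prod_{l<k}(1-c_lz)$. Choose the real number $c_{n-2}=O(n)$ so that
$q=q_{n-1}$ satisfies $q'(0)=p'(0)$. Put $\kappa=e^{-nG}$. Since $q_k$ has degree
$k$ for $k\le n-2$, there are real $y_k$ with
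$p-q=\kappa z^2\sum_{k\le n-2}y_kq_k$. In the coordinates $i,j$ we have
\[
\begin{pmatrix}1&\kappa z\\0&1\end{pmatrix}
\begin{pmatrix}1-c_{n-2}z&0\\y_{n-2}z&1\end{pmatrix}\cdots
\begin{pmatrix}1-c_0z&0\\y_0z&1\end{pmatrix}
=\begin{pmatrix}p&\kappa z\\(p-q)/(\kappa z)&1\end{pmatrix}.
\]
Each factor has the form $\Id-zN$ with $N$ real and of rank at most one. As
$0\notin K$, the first row is $O(e^{n(\eta-G)})$ and the second is
$O(ne^{n(\eta+G-G_R)})$, as required. The second coordinate here stores the
difference between $p$ and a polynomial with real roots, and the last factor
reads it out.

\begin{proof}[Proof of the upper bounds in Theorem \ref{T1}]
Let $\gamma_0$ be the right side of (\ref{main}) or (\ref{main1}), with $G,G_R$
in place of $g,g_R$. By Lemma \ref{L4} it suffices to show that
$s_i=\lambda_i-\gamma_0$ defines an attainable vector. Let $s^\pm$ be its
positive and negative parts, and put $m_\pm=\sum_is_i^\pm$. Since the $s_i$
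decrease, $m_+=\max\{0,\max_k(S_k-k\gamma_0)\}$.

In case (i), $s_i\le G$ and $m_+\le rG$. So $s$ lies below a point of
$[0,G]^d$ with coordinate sum $rG$. Such a point is a convex combination of the
vectors $G1_{\mathcal J}$, which are attainable by (a) or (b).

In case (ii), $m_+\le G$ and $m_+-m_-\le G_R$. If $m_+\le G_R$, the same
argument applies with (a). Otherwise $m_->0$. For $i\ne j$, the vector
$m_+e_i-(m_+-G_R)e_j$ lies on the segment between the vectors in (a) and (c).
Averaging with the weights $s_i^+s_j^-/(m_+m_-)$ gives the attainable vector
\[
s^+-\frac{m_+-G_R}{m_-}\,s^-\ \ge\ s.\qedhere
\]
\end{proof}

\subsection{Coupling in the $X$ equation alone}

We now prove Theorem \ref{T2}. Take $G=G_R>0$ and use the real sequence. The
range of $N_k$ has to lie along $u_k=R_{k+1}e_1$. Since
\begin{equation}\label{indep}
|\det(u_k,u_{k+1})|=|\det R_{k+2}|\,|A_{21}(x_{k+1})|,
\end{equation}
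consecutive vectors $u_k$ are independent almost everywhere. Put
$\theta=\min\{1,(\lambda_1-\lambda_2)/G\}$. We divide the block into
$m=\theta n+O(1)$ single steps, followed by $(n-m)/2$ pairs of steps. If
$\lambda_1=\lambda_2$ we take $m=0$ and $n$ even.

\medskip\noindent
\emph{Pairs.} For a pair $(k,k+1)$, let $\Pi$ be the projection on $u_k$ along
$u_{k+1}$. It is a function of $x_{k+1}$, hence also of $x_k$, and
$[\Pi]<\infty$ by (\ref{indep}). Take $N_k=c\Pi$ and $N_{k+1}=c(\Id-\Pi)$. The
two factors multiply to $(1-cz)\Id$. Using successive terms of the sequence for
$c$, the pairs together contribute $p_{(n-m)/2}(z)\Id$ for every $\delta$.

\medskip\noindent
\emph{Single steps.} Here $\lambda_1>\lambda_2$, so $u_k$ is proportional to
$(a_k,\delta b_k)^T$ with $a_k,b_k$ independent of $\delta$. Put $\sigma_k=1$ if
$a_k\ne0$ and $\sigma_k=2$ otherwise. By (\ref{indep}), two consecutive
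$\sigma_k$ cannot both equal $2$. Define
\[
\tilde u_k=\begin{cases}
(1,\delta b_k/a_k)^T&\text{if }a_k\ne0\text{ and }|\delta b_k|\le|a_k|,\\
e_2&\text{if }a_k=0,\\
0&\text{otherwise.}\end{cases}
\]
This is a uniformly bounded vector parallel to $u_k$, and it tends to
$e_{\sigma_k}$ as $\delta\to0$. We therefore first design factors
$E_k=\Id-ze_{\sigma_k}w_k$, where $w_k$ is a row vector.

Let $j\in\{m-2,m-1\}$ be the last index below $m$ with $\sigma_j=1$, and let
$c_*=\max_k|c_k|$. Put $(\xi_j,\zeta_j)=(2mc_*,1)$ and $w_j=-(\xi_j,\zeta_j)$. If
$j=m-2$, put $w_{m-1}=0$. For $k=j-1,\dots,0$ abbreviate
$(\xi,\zeta,c)=(\xi_{k+1},\zeta_{k+1},c_k)$ and set
\begin{align*}
w_k&=c\Big(1,\frac{\zeta}{\xi+c}\Big),&
(\xi_k,\zeta_k)&=\Big(\xi,\frac{\zeta\xi}{\xi+c}\Big)&&\text{if }\sigma_k=1,\\
w_k&=c\Big(\frac{\xi+c}{\zeta},1\Big),&
(\xi_k,\zeta_k)&=(\xi+c,\zeta)&&\text{if }\sigma_k=2.
\end{align*}
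Then $mc_*\le\xi_k\le3mc_*$. Hence $|c/\xi|\le1/m$ and $1/4\le\zeta_k\le4$, and
so $w_k=O(m)$. The row $w_k$ depends only on $\sigma_k,\dots,\sigma_{m-1}$, and
is therefore a function of $x_k$.

Put $\rho_k=(1+z\xi_k,\ z\zeta_k)$. In both cases direct multiplication gives
\begin{equation}\label{inter}
\rho_{k+1}E_k=(1-c_kz)\rho_k,\qquad\det E_k=1-c_kz\qquad(k<j).
\end{equation}
The first row of $E_j$ is $\rho_j$. So the first row of $E_{m-1}\cdots E_0$ is
$p_j(z)\rho_0$, which is $O(me^{m(\eta-G)})$.

To bound the second row, let $\Theta_k$ be the matrix with rows $\rho_k$ and
$(\xi_k/\zeta_k,1)$. It has determinant one and entries $O(m)$. By
(\ref{inter}),
\[
\Theta_{k+1}E_k\Theta_k^{-1}=\begin{pmatrix}1-c_kz&0\\ \ell_k(z)&1\end{pmatrix},
\qquad
\Theta_jE_{j-1}\cdots E_0\Theta_0^{-1}=
\begin{pmatrix}p_j&0\\ \sum_{k<j}\ell_kp_k&1\end{pmatrix},
\]
where $\ell_k=O(m^3)$ on $K$. By (\ref{seq}), every entry of
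$E_{m-1}\cdots E_0$ is then at most a fixed power of $m$ times $e^{m\eta}$.

\medskip\noindent
\emph{The whole block.} For $k<m$ write
$We_{\sigma_k}w_kW^{-1}=e_{\sigma_k}\tilde w_k$, and take
$N_k=\tilde u_k\tilde w_k$. For fixed $n$ the product $P$ is uniformly bounded.
As $\delta\to0$ it tends to $WP'W^{-1}$, with
$P'=p_{(n-m)/2}\,E_{m-1}\cdots E_0$. The estimates above give the hypotheses of
Lemma \ref{L4} with
\[
s=\big(\tfrac12(1+\theta)G,\ \tfrac12(1-\theta)G\big).
\]
By the choice of $\theta$,
$\max_i(\lambda_i-s_i)=\max\{\lambda_1-G,(\lambda_1+\lambda_2-G)/2\}$. Letting
$G$ tend to $g$ and using the lower bound of Theorem \ref{T1} proves Theorem
\ref{T2}.\hfill$\square$

\section{Synchronisation in Gumowski-Mira maps}\label{sec3}

Let $\varphi(Y)=Y+a(1-bY^2)Y$ and $f(X)=\mu X+2(1-\mu)X^2/(1+X^2)$. With a
coupling term $U_n$ placed in the $X$ equation as in \cite{AA}, the GM map is
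\[
X_{n+1}=\varphi(Y_n)+f(X_n)+U_n,\qquad Y_{n+1}=-X_n+f(X_{n+1}).
\]
In the coordinates $X$ and $Z=f(X)-Y$ the second equation becomes
$Z_{n+1}=X_n$. The coupling then acts along $e_1$, and
\[
A=\begin{pmatrix}(1+\varphi')f'&-\varphi'\\1&0\end{pmatrix}.
\]
Since $A_{21}=1$, Theorem \ref{T2} applies for all $a,b,\mu$ and every measure
$\nu$ as in \S\;\ref{sec2}.

Suppose that $\nu$ is chaotic, so that $H=\lambda_1+\max(\lambda_2,0)>0$. Couple
two maps by $U=\epsilon[h(X^j,Z^j)-h(X^i,Z^i)]$, and let
$0<\epsilon_1<\epsilon_2$. There is a polynomial $h$ that makes the synchronised
chaotic state stable for every $\epsilon\in[\epsilon_1,\epsilon_2]$ if and only
if
\begin{equation}\label{gm}
\epsilon_2/\epsilon_1<\coth^2(H/2).
\end{equation}
The optimal exponent over this range is given by (\ref{main2}) and
(\ref{interval}).

The form of $A$ also shows what restricts CS2. If $h$ depends on $X$ alone, then
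$\det(A-zC)=\varphi'(Y)$ for all $z$, and so
\begin{equation}\label{floor}
\Lambda_C(z)\ge\frac{\lambda_1+\lambda_2}{2}=\frac12\int\ln|1+a-3abY^2| .
\end{equation}
For the values $a=0.008$, $b=0.05$ of \cite{AA} and any measure supported in
$|Y|\le10$, the right side exceeds $-0.06$. For $a=0$ it is zero, so no strength
of CS2 is stable. In contrast, the optimum (\ref{main2}) tends to $-\infty$ as
$\epsilon_2/\epsilon_1\to1$.

\section{Synchronisation in modified Gumowski-Mira maps}\label{sec4}

For the MGM map the second equation is $Y_{n+1}=-X_n+f(X_n)$, and
\[
A=\begin{pmatrix}f'&\varphi'\\f'-1&0\end{pmatrix},\qquad
\det A=\varphi'(1-f').
\]
Both factors of the determinant are bounded on the support of $\nu$, so the
integrability of $\ln|\det A|$ implies that of $\ln|A_{21}|$. Thus
(\ref{main2}) and (\ref{gm}) hold for this map too, with a polynomial $h(X,Y)$.
The bound $\Lambda_C\ge(\lambda_1+\lambda_2)/2$ for CS2 also persists.

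If both equations may be coupled, Theorem \ref{T1} gives
$\Gamma_2=\lambda_1-g$. On a window $[\alpha,\beta]$, a second signal therefore
improves the exponent exactly when $g>\lambda_1-\lambda_2$. It widens the
largest stable window exactly when $\lambda_2>0$. The same holds for the GM map.

The paired steps of the proof take a simple form for the MGM map. Use
$h=c[f(X)+\varphi(Y)]$ at one step and $h=c\,\varphi(Y)$ at the next. The two
transverse matrices are $\diag(1-cz,1)A(x_0)$ and $A(x_1)\diag(1,1-cz)$, and
their product is $(1-cz)A(x_1)A(x_0)$. If a common clock is available, let $1/c$
cycle through the $m$ Chebyshev nodes of $[\alpha,\beta]$. Each cycle of $2m$
steps then multiplies the uncoupled Jacobian product by a scalar of modulus at
most $2e^{-mg}$, along every orbit. This explicit scheme lowers the exponent by
nearly $g/2$, which is optimal for one signal when $\lambda_1=\lambda_2$.

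\section{Conclusion}\label{sec5}

We have replaced the comparison of particular difference couplings by the exact
optimum over all of them. For two dimensional maps on undirected networks it is
$\max\{\lambda_1-g,(\lambda_1+\lambda_2-g)/2\}$ with one signal and
$\lambda_1-g$ with two. When only one exponent is positive, the limiting window
ratio is $\coth^2(\lambda_1/2)$. For the GM and MGM maps a fixed polynomial
coupling in the $X$ equation approaches it. On directed networks, with the
direction of the coupling left free, the only change in the formulae is that
$g_R$ replaces $g$ in the area term for one signal.

Stability here means a negative transverse exponent for the given measure. As
usual with this criterion, exceptional periodic orbits may remain transversely
unstable and cause bubbling \cite{ABS}. We make no claim about the size of the
basin, and the proof gives no bound on the degree or the coefficients of the
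polynomials. For odd $r\ge3$ and non-real $K$, a case that does not arise in two
dimensions, we have shown only that (\ref{main}) is a lower bound.

\end{document}
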